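# A short proof of the uniform deviation bound for persistence intensity and density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Kim and Rinaldo proved a finite-sample sup-norm bound for kernel estimators of the persistence intensity and density functions. Their proof uses Talagrand's concentration inequality and an entropy bound for empirical processes. We give a self-contained proof of about one page. It uses an integral identity for the kernel, Jensen's inequality, and the exponential moment of a sum of independent real random variables. It needs no net, covering number, symmetrization or concentration theorem. The constants are explicit and do not depend on the size of the domain.

## 1. The theorem and previous proofs

Let $\Omega=\{x\in\mathbb R^2:0<x_1<x_2\le L\}$. Write $\Delta(x)=(x_2-x_1)/\sqrt2$ for the signed distance from $x\in\mathbb R^2$ to the diagonal, and put $\Omega_a=\{x\in\Omega:\Delta(x)\ge a\}$.

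Let $\mu_1,\dots,\mu_n$ be i.i.d. random measures on $\Omega$, for example persistence diagrams viewed as counting measures. For $q\ge0$ and $M,A>0$, consider the hypothesis

$$
\int_\Omega\Delta^q\,d\mu_i\le M\ \text{ a.s.},\qquad \mathbb E\mu_i\text{ has a density }p\text{ with }\Delta^qp\le A. \tag{H}
$$

The kernel $K:\mathbb R^2\to\mathbb R$ is $L_K$-Lipschitz, vanishes outside the unit disc and has integral $1$. It may take negative values. For $h>0$ set

$$
\hat p_h(\omega)=\frac1{nh^2}\sum_{i=1}^n\int_\Omega K\Big(\frac{x-\omega}h\Big)\,d\mu_i(x).
$$

Let $\check p_h$ be the same estimator built from the normalized measures $\tilde\mu_i=\mu_i/\mu_i(\Omega)$, when these are defined. The main theorem of [WKR], labelled `thm:intensity-var` in its source, is the following.

**Theorem A (Wu–Kim–Rinaldo).** *For $\delta\in(0,1)$ put*

$$
\varepsilon=\max\left\{\frac{C_1}{nh^2}\log\frac1{\delta h^2},\ \ C_2\sqrt{\frac1{nh^2}\log\frac1{\delta h^2}}\right\}.
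$$

*(a) Assume (H) with $q>0$. There are constants $C_1,C_2$, depending on $M,A,q,\|K\|_\infty,\|K\|_2$, such that with probability at least $1-\delta$,*

$$
\sup_{\omega\in\Omega_{2h}}(\Delta(\omega)-h)^q\,|\hat p_h(\omega)-\mathbb E\hat p_h(\omega)|\le\varepsilon .
$$

*(b) Assume that $\mathbb E\tilde\mu_i$ has a bounded density $\tilde p$. There are such constants, with $\|\tilde p\|_\infty$ in place of $A$, such that with probability at least $1-\delta$,*

$$
\sup_{\omega\in\Omega}|\check p_h(\omega)-\mathbb E\check p_h(\omega)|\le\varepsilon .
$$

This statement has to be read with two conventions.

1. The logarithm stays away from zero: $\delta h^2\le c$ for a fixed $c<1$, on which the constants may depend. For example, $c=1/4$ allows every $\delta$ when $h\le1/2$.
2. The constants may also depend on $L_K$. The explicit constants in the proof in [WKR] contain both $L_K$ and $L$.

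Section 5 shows that neither convention can be dropped.

**Previous proofs.** The proof in [WKR] bounds the envelope, variance and covering numbers of a class of weighted kernels. It then applies Talagrand's inequality [T] and a bound of Giné–Guillou type [GG1] on the expected supremum of an empirical process. The latter itself rests on symmetrization and chaining.

This is also the standard route for ordinary kernel density estimators [GG2, EM]. The case of a Lipschitz kernel on a bounded domain is in [KSRW]. The recent extension to regression on persistence diagrams by Pegoraro and Beraha [PB] again uses an empirical-process inequality based on covering numbers.

The elementary arguments I know of prove less. A grid with a union bound, as in [H], puts $n$ inside the logarithm. So does Portier's recent elementary inequality for VC-subgraph classes [P]. These arguments therefore miss the rate $n^{-1/2}$ at fixed $h$, which is part of Theorem A.

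## 2. What is new

The contribution is a direct proof of the following inequality, which contains both parts of Theorem A. Define a weight on $\mathbb R^2$ by

$$
w(y)=\max\{\Delta(y)-h,0\}^q\quad\text{if }q>0,\qquad w\equiv1\quad\text{if }q=0 .
$$

**Theorem 1.** *Assume (H) with $q\ge0$. For all $n\ge1$, $h>0$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$
\sup_{\omega:\,w(\omega)>0}w(\omega)\,|\hat p_h(\omega)-\mathbb E\hat p_h(\omega)|
\le\max\left\{\frac{12M\|K\|_\infty\Lambda}{nh^2},\ \ 6\|K\|_2\sqrt{\frac{MA\Lambda}{nh^2}}\right\},
$$

*where*

$$
\Lambda=\log\left[\frac{15}\delta\left(1+\frac{\pi ML_K^2}{A\|K\|_2^2\,h^2}\right)\right].
$$

Up to absolute constants, the factors outside the logarithm are those obtained in [WKR], and $L_K$ again enters only through the logarithm. Given $M$ and $A$, the bound does not depend on $L$ or $q$. For $q>0$ it covers the whole region $\Delta>h$, not only $\Delta\ge2h$.

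**Idea and credit.** We write the value of the process at $\omega$ as an average of the process and its gradient over squares with a corner at $\omega$. The squares point away from the diagonal, so the weight can only increase on them and never has to be differentiated. Jensen's inequality then bounds all these averages in terms of one random variable.

The ingredients are classical.

- The averaging identity is a Sobolev representation, as in the proof of Morrey's inequality [E, §5.6].
- Controlling a supremum by the integral of a convex function goes back to Garsia, Rodemich and Rumsey [GRR]; see also [B]. The integral $\int_0^1\log t^{-2}\,dt=2$ below takes the place of the sum over scales in chaining.
- The exponential moment calculation is Bernstein's.
- The two pointwise estimates in (5) are essentially those of [WKR], and we reprove them.

I have not found this combination used for Theorem A or for its kernel density analogue.

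Beyond basic integration theory, the only theorem we quote in the proof is Rademacher's: a Lipschitz function on $\mathbb R^2$ is differentiable almost everywhere. It is not needed if $K$ is $C^1$.

## 3. Proof of Theorem 1

Let $Q=[-1,0]\times[0,1]$. We use two properties of the weight, both immediate from its definition:

$$
w(y)\le\Delta(x)^q\quad(x\in\Omega,\ |x-y|\le h),\qquad\quad
w(y)\le w(y+sv)\quad(s\ge0,\ v\in Q). \tag{1}
$$

Put $\rho=\|K\|_2/(\sqrt\pi L_K)$ and $r=\rho h$. Consider the three kernels

$$
K_0=K,\qquad K_1=\rho\,\partial_1K,\qquad K_2=\rho\,\partial_2K,
$$

where the derivatives are set to $0$ on the null set where $K$ is not differentiable. All three vanish outside the closed unit disc. Since $|K_1|,|K_2|\le\|K\|_2/\sqrt\pi\le\|K\|_\infty$, we have $\|K_j\|_\infty\le\|K\|_\infty$ and $\|K_j\|_2\le\|K\|_2$ for $j=0,1,2$. For $y\in\mathbb R^2$ define

$$
\xi_{ij}(y)=\frac1{h^2}\int_\Omega w(y)K_j\Big(\frac{x-y}h\Big)d\mu_i(x),\qquad
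Z_j(y)=\frac1n\sum_{i=1}^n\big(\xi_{ij}(y)-\mathbb E\xi_{ij}(y)\big).
$$

The integrals converge by (1) and (H). We must bound $S=\sup_\omega|Z_0(\omega)|$.

**Step 1: a value is bounded by averages.** For every $u\in\mathbb R^2$,

$$
K(u)=\int_0^1\!\!\int_Q\big[K_0+(1-t)(v_1K_1+v_2K_2)\big](u-t\rho v)\,dv\,dt. \tag{2}
$$

Indeed, by Fubini's theorem, for almost every $v\in Q$ the kernel $K$ is differentiable at $u-t\rho v$ for almost every $t$. For such $v$ the integrand equals $-g'(t)$ almost everywhere, where $g(t)=(1-t)K(u-t\rho v)$. The function $g$ is Lipschitz, with $g(0)=K(u)$ and $g(1)=0$. Since $Q$ has area $1$, (2) follows.

Fix $\omega$ with $w(\omega)>0$. Put $u=(x-\omega)/h$ in (2) and integrate in $x$ against $\frac1n\sum_i(\mu_i-\mathbb E\mu_i)$. Fubini's theorem applies: by (1), only points with $\Delta(x)^q\ge w(\omega)$ contribute, and $\mu_i$ and $\mathbb E\mu_i$ give this set mass at most $M/w(\omega)$. Multiplying by $w(\omega)/h^2$ and using $w(\omega)\le w(\omega+trv)$, we get

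$$
|Z_0(\omega)|\le\int_0^1\sum_{j=0}^2\int_Q|Z_j(\omega+trv)|\,dv\,dt. \tag{3}
$$

**Step 2: one random variable bounds all the averages.** For $\lambda>0$ let

$$
J=\frac1{3r^2}\sum_{j=0}^2\int_{\mathbb R^2}\big(\cosh(\lambda Z_j(y))-1\big)\,dy .
$$

Let $0<t\le1$. Apply Jensen's inequality, then the bound $e^{|z|}\le2+2(\cosh z-1)$ and the substitution $y=\omega+trv$:

$$
\exp\Big(\frac\lambda3\sum_j\int_Q|Z_j(\omega+trv)|\,dv\Big)
\le\frac13\sum_j\int_Qe^{\lambda|Z_j(\omega+trv)|}\,dv
\le2+\frac{2J}{t^2}\le\frac{2(1+J)}{t^2}.
$$

The right side does not depend on $\omega$. Take logarithms, integrate in $t$ and use (3). Since $\int_0^1\log t^{-2}\,dt=2$ and $2e^2<15$,

$$
S\le\frac3\lambda\log\big(15(1+J)\big). \tag{4}
$$

**Step 3: the mean of $J$.** Put

$$
b=\frac{M\|K\|_\infty}{h^2},\qquad\sigma^2=\frac{MA\|K\|_2^2}{h^2}.
$$

The measure $\nu_i=\Delta^q\mu_i$ has mass at most $M$. Its mean has density $\bar p=\Delta^qp$, with $\bar p\le A$ and $\int_\Omega\bar p\le M$. By (1), $|\xi_{ij}(y)|\le h^{-2}\int|K_j((x-y)/h)|\,d\nu_i(x)$. This bound and the Cauchy–Schwarz inequality give

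$$
|\xi_{ij}(y)|\le b,\qquad
\mathbb E\,\xi_{ij}(y)^2\le V_j(y):=\frac M{h^4}\int_\Omega K_j\Big(\frac{x-y}h\Big)^2\bar p(x)\,dx. \tag{5}
$$

The two bounds on $\bar p$ give, respectively,

$$
V_j(y)\le\sigma^2,\qquad\int_{\mathbb R^2}V_j(y)\,dy\le\frac{M^2\|K\|_2^2}{h^2}=\frac MA\,\sigma^2. \tag{6}
$$

Suppose that $\lambda\le n/(2b)$. Each variable $z=\pm\frac\lambda n(\xi_{ij}(y)-\mathbb E\xi_{ij}(y))$ has mean zero and satisfies $|z|\le1$. Hence $e^z\le1+z+z^2$, and $\mathbb Ee^z\le\exp(\lambda^2V_j(y)/n^2)$. By independence in $i$, and then by convexity of the exponential,

$$
\mathbb E\cosh(\lambda Z_j(y))-1\le e^{\lambda^2V_j(y)/n}-1\le\frac{V_j(y)}{\sigma^2}\,e^{\lambda^2\sigma^2/n}.
$$

Integrating in $y$ and using (6), we obtain

$$
\mathbb E(1+J)\le\Big(1+\frac M{Ar^2}\Big)e^{\lambda^2\sigma^2/n}=\frac\delta{15}\,e^{\Lambda+\lambda^2\sigma^2/n}.
$$

By Markov's inequality and (4), with probability at least $1-\delta$,

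$$
S\le\frac3\lambda\Big(\Lambda+\frac{\lambda^2\sigma^2}n\Big).
$$

Choose $\lambda=\min\{n/(2b),\sqrt{n\Lambda}/\sigma\}$. Then $\lambda^2\sigma^2/n\le\Lambda$, so

$$
S\le\frac{6\Lambda}\lambda=\max\Big\{\frac{12b\Lambda}n,\ 6\sigma\sqrt{\frac\Lambda n}\Big\}. \tag{7}
$$

This is Theorem 1. $\blacksquare$

## 4. Deduction of Theorem A

For (a), apply Theorem 1 to the $\mu_i$ and restrict the supremum to $\Omega_{2h}$. For (b), apply it to the $\tilde\mu_i$ with $q=0$, $M=1$ and $A=\|\tilde p\|_\infty$.

It remains to compare the logarithms. Let $\tau=\log(1/(\delta h^2))$, so that $\tau\ge\log(1/c)>0$. Below, $C$ depends only on $M,A,\|K\|_\infty,\|K\|_2,L_K$ and $c$.

If $h\le1$, then

$$
\Lambda=\tau+\log\Big[15\Big(h^2+\frac{\pi ML_K^2}{A\|K\|_2^2}\Big)\Big]\le C\tau,
$$

which gives the claim.

For completeness, let $h>1$. The bound $\bar p\le A$ was used only to obtain $V_j\le\sigma^2$, and $V_j\le b^2$ always holds. So (7) remains valid with $A$ replaced by $M\|K\|_\infty^2/(h^2\|K\|_2^2)$. With this choice $\sigma=b$ and

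$$
\Lambda=\tau+\log h^2+\log\big[15(1+\pi L_K^2/\|K\|_\infty^2)\big]\le Ch^2\tau .
$$

Moreover $S\le6b\sqrt{\Lambda/n}$ with probability at least $1-\delta$. This follows from (7) if $\Lambda\le n/4$, and from the trivial bound $S\le2b$ otherwise. Thus $S\le6M\|K\|_\infty\sqrt{C\tau/(nh^2)}$, as required. $\blacksquare$

**Linear representations.** The companion theorem of [WKR] on linear representations follows at once, as it does there. Simultaneously for all measurable $f$ on $\{w>0\}$ with $\int|f|/w\le R$,

$$
\Big|\int f\,(\hat p_h-\mathbb E\hat p_h)\Big|\le RS .
$$

The same holds for $\check p_h$, with $w\equiv1$.

**Persistence surfaces.** In [WKR], persistence surfaces with weight $\Delta^q$ are treated by a separate application of Talagrand's inequality. Here they are the case $q=0$ of Theorem 1, applied to the measures $\nu_i$ and the kernel $u\mapsto K(-u)$.

## 5. The two conventions are necessary

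This section is not used in the proof. It shows that the conventions of Section 1 do not weaken Theorem A.

Take $h=1$ and $L$ large. Let $\mu_i$ be the unit mass at $X_i$, where the $X_i$ are independent and uniform on a square of side $4$ contained in $\Omega_2$, with centre $z$. Then (H) holds for every $q$ with suitable $M$ and $A$. Also $\hat p_1=\check p_1$, and $w\ge1$ on the square. So both examples below apply to both parts of Theorem A. Let $\varphi(u)=\frac3\pi\max\{1-|u|,0\}$.

**The product $\delta h^2$ must stay away from $1$.** Take $n=1$ and $K=\varphi$. The deviation at $\omega=X_1$ is always at least $3/\pi-1/16$, whereas $\varepsilon\to0$ as $\delta\to1$.

**Bounds on $\|K\|_\infty$ and $\|K\|_2$ do not suffice.** Let

$$
K^{(m)}(u)=\varphi(u)\big(1+\sin(mu_1u_2)\big).
$$

These kernels are Lipschitz and even, are supported in the unit disc, and have integral $1$. Their sup norms and $L^2$ norms lie between positive constants independent of $m$.

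Write $X_i-z=(\alpha_i,\beta_i)$. At $\omega=z+(0,s/m)$ with $|s|\le m$, we have $\mathbb E\hat p_1(\omega)=1/16$ and

$$
\hat p_1(\omega)=\frac1n\sum_i\varphi(X_i-\omega)\big(1+\sin(m\alpha_i\beta_i-s\alpha_i)\big).
$$

Almost surely the $\alpha_i$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the line $\{s\alpha:s\in\mathbb R\}$ is then dense in the torus $(\mathbb R/2\pi\mathbb Z)^n$. Hence the open sets

$$
U_s=\{\theta:\sin(\theta_i-s\alpha_i)>1/2\text{ for all }i\}
$$

cover the torus, and finitely many of them suffice. So for every $m$ we can make all $n$ sines exceed $1/2$, with $s$ bounded independently of $m$. Therefore, almost surely,

$$
\liminf_{m\to\infty}\ \sup_{|\omega-z|\le1}\big(\hat p_1(\omega)-\mathbb E\hat p_1(\omega)\big)\ge\frac3{2n}\sum_i\varphi(X_i-z)-\frac1{16}.
$$

The right side tends almost surely to $1/32$ as $n\to\infty$. By Fatou's lemma, for every large $n$ there is an $m$ for which the supremum exceeds $1/64$ with probability greater than $1/2$. But at $\delta=1/2$ we have $\varepsilon\to0$ as $n\to\infty$. So no pair $C_1,C_2$ works for all the kernels $K^{(m)}$.

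## References

[B] W. Bednorz, A theorem on majorizing measures, *Ann. Probab.* 34 (2006), 1771–1781.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[EM] U. Einmahl and D. M. Mason, Uniform in bandwidth consistency of kernel-type function estimators, *Ann. Statist.* 33 (2005), 1380–1403.

[GG1] E. Giné and A. Guillou, On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001), 503–522.

[GG2] E. Giné and A. Guillou, Rates of strong uniform consistency for multivariate kernel density estimators, *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002), 907–921.

[GRR] A. M. Garsia, E. Rodemich and H. Rumsey, Jr., A real variable lemma and the continuity of paths of some Gaussian processes, *Indiana Univ. Math. J.* 20 (1970), 565–578.

[H] B. E. Hansen, Uniform convergence rates for kernel estimation with dependent data, *Econometric Theory* 24 (2008), 726–748.

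[KSRW] J. Kim, J. Shin, A. Rinaldo and L. Wasserman, Uniform convergence rate of the kernel density estimator adaptive to intrinsic volume dimension, ICML 2019; arXiv:1810.05935.

[P] F. Portier, A uniform relative deviation inequality for VC-subgraph classes, arXiv:2607.11719 (2026).

[PB] M. Pegoraro and M. Beraha, Weighted persistence intensity regression, arXiv:2609.01387 (2026).

[T] M. Talagrand, New concentration inequalities in product spaces, *Invent. Math.* 126 (1996), 505–563.

[WKR] W. Wu, J. Kim and A. Rinaldo, On the estimation of persistence intensity functions and linear representations of persistence diagrams, AISTATS 2024; arXiv:2310.11982.
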